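\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\lc}{lc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Plurisubharmonic defining functions and undecidability]{On the undecidability of the existence of plurisubharmonic defining functions}
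\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\geq3$, no algorithm decides whether a smoothly bounded pseudoconvex domain in $\C^n$, given by a polynomial with rational coefficients, has a plurisubharmonic smooth defining function. This holds for local and for global defining functions, and for plurisubharmonicity on as well as near the boundary. In particular, none of these properties has a characterization which can be checked effectively on a given defining function. In all sufficiently high dimensions the same is true for defining functions of class $\mathcal{C}^2$, even if the Levi form has at most one vanishing eigenvalue.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the problem of recognizing the pseudoconvex domains that have a plurisubharmonic defining function. Strictly pseudoconvex domains and convex domains have one, and much depends on the property. A defining function that is merely plurisubharmonic on the boundary already yields global regularity in the $\bar\partial$-Neumann problem \cite{BS91} and forces the Diederich--Forn{\ae}ss index to be $1$ \cite{FH08}.

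Pseudoconvexity alone does not suffice. The first global obstruction was the worm domain of Diederich--Forn{\ae}ss \cite{DF77}. Local obstructions were found by Forn{\ae}ss \cite{For79}, by Behrens \cite{Beh85} for a real-analytic boundary, and by Gallagher--Harz \cite{GH22} for every even type from $6$ on. Noell \cite{Noe96} studied the passage from local to global defining functions. In $\C^2$, Mernik \cite{Mer20,Mer20b} and Gallagher--Harz \cite{GH22} gave necessary and sufficient conditions, all of which ask for the existence of an unknown multiplier. Mernik \cite{Mer20} also described a step-by-step construction of the multiplier, which need not terminate. Gallagher--Harz introduced two geometric sufficient conditions, strict type $4$ and sesquiconvexity, and proved that at points of type $4$ plurisubharmonicity on the boundary can be improved to plurisubharmonicity near the boundary. They trace the difficulty of the subject to the absence of an equivalent condition that can be checked on an arbitrary defining function, see \cite[Section 6]{GH22}.

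We show that in dimension three and higher there is no such condition. Call a bounded pseudoconvex domain with smooth boundary \emph{rational} if it has a defining polynomial with rational coefficients. Our main result, Theorem \ref{T:main}, gives the following for each $n\geq3$.
\begin{quote}
\emph{From any Turing machine one can compute a rational domain in $\C^n$ which has a plurisubharmonic real-analytic defining function if the machine runs forever, and which has no plurisubharmonic smooth local defining function near a specified boundary point if the machine halts.}
\end{quote}
The same statement holds for plurisubharmonicity on the boundary. The domains are of finite type, and they are strictly pseudoconvex off a totally real torus. Moreover, the problem near the boundary remains undecidable among domains that are known to have a real-analytic defining function which is plurisubharmonic on the boundary.

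Conditions such as convexity, $\C$-convexity, strict type $4$ and sesquiconvexity consist of algebraic inequalities between finitely many derivatives of a defining function, with quantifiers over points, vectors and constants. For rational domains they are decidable by Tarski's theorem. Hence no condition of this kind characterizes the existence of plurisubharmonic defining functions when $n\geq 3$. Not even an infinite computable list of such sufficient conditions covers all cases, see Corollary \ref{C:undecidable}.

The proof has three parts. In Section \ref{S:model} we describe domains for which the existence problem is equivalent to linear differential inequalities. These are versions of the conditions in \cite{Mer20} and \cite[Sections 5 and 6]{GH22}. In Section \ref{S:algebra} we express the halting problem as the solvability of one equation
\begin{equation}\label{E:FE}
 f(X_1)=g(X)+a_0(X)f_0(X)+\sum_{i=1}^m a_i(X)f_i(X_2),\qquad X=(X_1,X_2),
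\end{equation}
with given polynomials $g,a_i$ and unknown functions $f,f_i$. This step rests on Conway's language FRACTRAN \cite{Con87}. The translation of such iterations into functional equations follows the treatment of the Collatz problem by Berg--Meinardus \cite{BM94}. The main step, in Section \ref{S:main}, is to make one weighted homogeneous Taylor term of the multiplier obey \eqref{E:FE}. This term is a polynomial $U(X,\eta)$ in one variable $\eta$. The degeneracy of the Levi form in one direction prescribes the values of $U$ at $\eta=0,\dots,m$ up to functions of $X_2$. The degeneracy in a second direction makes its leading coefficient a function of $X_1$. An interpolation formula linking these quantities is then \eqref{E:FE}.

This argument uses derivatives of very high order, whereas the counterexamples in \cite{For79,GH22} exclude defining functions of class $\mathcal{C}^2$. In Section \ref{S:C2} we prove that, from some dimension on, the problem is undecidable in every smoothness class between $\mathcal{C}^2$ and $\mathcal{C}^\omega$, see Theorem \ref{T:C2}. There we combine the integration over small circles from \cite[Section 3]{GH22} with a differential equation of Denef--Lipshitz \cite{DL84}. We do not settle whether the problem is decidable in $\C^2$, or for the class $\mathcal{C}^2$ in low dimensions.

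\section{Preliminaries}

Throughout, smooth means $\mathcal{C}^\infty$, and $C,c$ denote positive constants.

\subsection{Defining functions}
We write
\[
 \partial f(\xi)=\sum_j f_{z_j}\xi_j,\qquad H_f(\xi,\xi')=\sum_{j,k}f_{z_j\bar z_k}\xi_j\bar\xi'_k,\qquad H_f(\xi)=H_f(\xi,\xi).
\]
A defining function for $\Omega$ is given on a neighborhood of $b\Omega$, and a local defining function on a neighborhood of one boundary point. Such a function $\rho$ is \emph{plurisubharmonic on the boundary} if $H_\rho\geq0$ on all vectors at the points where $\rho=0$. It is \emph{plurisubharmonic} if $H_\rho\geq0$ on the whole neighborhood. We treat the two notions together by means of the inequality
\begin{equation}\label{E:Pmu}
 H_\rho(\Xi)\geq-C\big(|\partial\rho(\Xi)|^2+|\rho|^\mu|\Xi|^2\big)\qquad\forall\,\Xi\in\C^n,
\end{equation}
where $\mu\in\{1,2\}$. Every smooth defining function satisfies \eqref{E:Pmu} near a strictly pseudoconvex boundary point. The case $\mu=2$ of the next lemma is \cite[Lemma 6.1]{GH22}. We recall the proof because we need that it preserves analyticity.

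\begin{lemma}\label{L:GH}
Let $\rho$ be a real-analytic defining function for $\Omega\Subset\C^n$ which satisfies \eqref{E:Pmu} near $b\Omega$. Then $\Omega$ has a real-analytic defining function which is plurisubharmonic on the boundary if $\mu=1$, and plurisubharmonic if $\mu=2$.
\end{lemma}

\begin{proof}
For $\mu=1$ take $\rho+C\rho^2$. For $\mu=2$ let $\chi(Z)=K_1+K_2|Z|^2$. Where $|2\rho\chi|\leq1$,
\begin{align*}
 H_{\rho+\rho^2\chi}(\Xi)&=(1+2\rho\chi)H_\rho(\Xi)+2\chi|\partial\rho(\Xi)|^2
 +4\rho\RE\big(\partial\rho(\Xi)\overline{\partial\chi(\Xi)}\big)+K_2\rho^2|\Xi|^2\\
 &\geq(\tfrac12K_2-2C)\rho^2|\Xi|^2+(2K_1-8K_2|Z|^2-2C)|\partial\rho(\Xi)|^2.
\end{align*}
Choose first $K_2$ and then $K_1$ large.
\end{proof}

We also use the elementary estimate $|df|^2\leq Cf$ for nonnegative smooth functions $f$. It holds on compact subsets of the domain of $f$, with a constant that depends on $f$ only through its $\mathcal{C}^2$-norm.

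\subsection{Algorithms}
A \emph{rational domain} is a bounded pseudoconvex domain $\{\Phi<0\}\subset\C^n$, where $\Phi$ is a polynomial in the real coordinates with rational coefficients and $d\Phi\neq0$ on $\{\Phi=0\}$. It is given to an algorithm by $\Phi$. Rational domains are of finite type by \cite{DF78}.

Turing machines are run on the empty input. The set of machines that never halt is not recursively enumerable. We use three classical results.

\emph{Tarski's theorem}, see \cite{BPR06}. An algorithm decides the truth of first-order sentences about the ordered field $\R$ with rational coefficients. The connectedness of a semialgebraic set defined over $\Q$ is decidable as well.

\emph{Conway's theorem} \cite{Con87}. Given positive rationals $\theta_1,\dots,\theta_I$, call an integer $j\geq0$ \emph{terminal} if no $\theta_ij$ is an integer. Otherwise let $j^+=\theta_ij$ for the least $i$ such that this is an integer. From a Turing machine $\cM$ one can compute $\theta_1,\dots,\theta_I$ and an integer $j_0\geq1$ such that $\cM$ halts if and only if the orbit $j_0,j_0^+,j_0^{++},\dots$ reaches a terminal integer.

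\emph{The Davis--Putnam--Robinson--Matiyasevich theorem} \cite{Mat93}. There is a fixed polynomial $Q(a,\alpha_1,\dots,\alpha_m)$ over $\Z$ with the following property. From $\cM$ one can compute an integer $a$ such that $\cM$ halts if and only if $Q(a,\alpha)=0$ for some $\alpha\in\N_0^m$.

\subsection{Coordinates near a torus}
Let $W$ be either $(\C/2\pi\Z)^{n-1}$ or $(\C/2\pi\Z)^{n-2}\times\C$. The periodic coordinates are $z_j=x_j+iy_j$, and $\zeta$ is the coordinate on the factor $\C$. In the first case we put $\zeta=0$. A point of $W$ is denoted by $z$. On $W\times\C$, with last coordinate $w=u+iv$, set
\[
 \delta^2=|y|^2+|\zeta|^2,\qquad D^2=\delta^2+|w|^2,\qquad T=\{D=0\}.
\]
The function $\delta^2$ is strictly plurisubharmonic on $W$. We identify $W\times\C$ with an open subset of $\C^n$ through $Z_j=e^{iz_j}$, leaving $\zeta$ and $w$ unchanged. The point of $T$ that corresponds to the origin is called $p_0$.

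\subsection{Landau symbols}
Both $f=\cO(g)$ and $|f|\lesssim g$ mean $|f|\leq Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. Unless stated otherwise, these estimates hold for small $\delta$ on $W$, and for small $D$ on $W\times\C$, uniformly in $x$ and in all vectors involved. We write $f=o(g)$ if $C$ can be made arbitrarily small by shrinking the neighborhood.

\section{On a class of model domains}\label{S:model}

Let $\mathcal{R}$ be the ring of quotients of real trigonometric polynomials in $x$ with rational coefficients and positive denominator.

\begin{definition}
Let $F=\cO(\delta^2)$ and $\psi=\cO(\delta^3)$ be polynomials in $y,\RE\zeta,\IM\zeta$ over $\mathcal{R}$, and let $K\geq1$ be an integer. The triple $(F,\psi,K)$ is admissible if
\begin{itemize}
\item[(A1)] $\|\xi\|^2:=H_F(\xi)\gtrsim\delta^{2K}|\xi|^2$,
\item[(A2)] $H_\psi(\xi)=o(\|\xi\||\xi|)$,
\item[(A3)] $\partial F(\xi)=\cO(\delta\|\xi\|)$, $\ \delta\,\partial\psi(\xi)=\cO(\|\xi\|)$, and $\ \partial F(\xi)\,\partial\psi(\xi)=o(\|\xi\|^2)$.
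\end{itemize}
\end{definition}

For such a triple we set $\kappa=2K+3$ and
\[
 r_0=u+F+v\psi+v^2\delta^2,
\]
and we consider the following conditions on a real-valued function $h$ on $W$:
\begin{align}
 &\partial(h+i\psi)(\xi)=\cO(\|\xi\|),\tag{$\mathrm{C}_1$}\\
 &\partial(h+i\psi)(\xi)=\cO(\|\xi\|)\quad\text{and}\quad H_h(\xi)=\cO(\|\xi\||\xi|).\tag{$\mathrm{C}_2$}
\end{align}
Since $\partial\psi(\xi)=\cO(\delta^2|\xi|)$, it follows from (A3) that $(\mathrm{C}_1)$ implies
\begin{equation}\label{E:dh}
 |\partial h(\xi)|^2=\cO(\|\xi\||\xi|).
\end{equation}

\begin{proposition}\label{P:model}
Let $(F,\psi,K)$ be admissible, and let $r=r_0+R$, where $R$ is smooth, real-valued and $\cO(D^\kappa)$.
\begin{itemize}
\item[(a)] Near $T$, the set $\{r<0\}$ is strictly pseudoconvex at all boundary points off $T$. The size of the neighborhood depends on $R$ only through bounds for $D^{j-\kappa}|\nabla^jR|$, $j\leq2$.
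\item[(b)] If a smooth function $h$ satisfies $(\mathrm{C}_\mu)$, then $\rho=e^hr$ satisfies \eqref{E:Pmu} near $T$.
\item[(c)] Let $2\leq s\leq\infty$. If $\{r<0\}$ has a $\mathcal{C}^s$ local defining function near $p_0$ which is plurisubharmonic on the boundary, then $(\mathrm{C}_1)$ has a $\mathcal{C}^{s-1}$ solution near $0\in W$.
\item[(d)] If $\{r<0\}$ has a plurisubharmonic smooth local defining function near $p_0$, then $(\mathrm{C}_2)$ has a smooth solution near $0\in W$.
\end{itemize}
\end{proposition}

\begin{proof}
For a vector $\Xi=(\xi,\xi_w)$ put $Q=(\|\xi\|^2+v^2|\xi|^2)^{1/2}$ and
\[
 \nu=\partial r_0(\Xi)=\beta+(r_0)_w\xi_w,\qquad \beta=\partial F(\xi)+v\,\partial\psi(\xi)+v^2\partial(\delta^2)(\xi).
\]
As $2(r_0)_{\bar w}=1+i\psi+2iv\delta^2$, we have
\[
 H_{r_0}(\Xi)=H_F(\xi)+vH_\psi(\xi)+v^2H_{\delta^2}(\xi)+2\RE\big(\alpha(\bar\nu-\bar\beta)\big)+\tfrac12\delta^2|\xi_w|^2,
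\]
where, by (A3),
\[
 \alpha=\frac{i\partial\psi(\xi)+2iv\,\partial(\delta^2)(\xi)}{1+i\psi+2iv\delta^2}=i\partial\psi(\xi)+\cO(Q).
\]
By (A2), the sum of the first three terms is comparable to $Q^2$. Further, $\beta=\partial F(\xi)+o(\delta|v||\xi|)$. So (A3) gives $\beta=o(Q)$ and $\alpha\bar\beta=o(Q^2)$. Therefore
\begin{equation}\label{E:hess}
 H_{r_0}(\Xi)=S+2\RE\big(i\partial\psi(\xi)\bar\nu\big)+\cO(Q|\nu|+|\nu|^2),\qquad S\approx Q^2.
\end{equation}
We also have $|\Xi|\lesssim|\xi|+|\nu|$ and $D\lesssim\delta+|v|+|r_0|$. Together with (A1) this gives
\begin{equation}\label{E:lower}
 D^K|\Xi|\lesssim Q+|\nu|+|r_0||\Xi|.
\end{equation}

(a) If $r=0$ and $\partial r(\Xi)=0$, then $|\nu|+|r_0||\Xi|=\cO(D^{\kappa-1}|\Xi|)$. By \eqref{E:lower}, $Q\gtrsim D^K|\Xi|$, and \eqref{E:hess} yields
\begin{equation}\label{E:levi}
 H_r(\Xi)=S+\cO(D^{2K+1}|\Xi|^2)\approx Q^2.
\end{equation}

(b) By \eqref{E:hess} and $(\mathrm{C}_1)$,
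\begin{align*}
 e^{-h}H_{e^hr_0}(\Xi)&=H_{r_0}(\Xi)+2\RE\big(\partial h(\xi)\bar\nu\big)+r_0\big(H_h(\xi)+|\partial h(\xi)|^2\big)\\
 &=S+\cO(Q|\nu|+|\nu|^2)+r_0\big(H_h(\xi)+|\partial h(\xi)|^2\big).
\end{align*}
The last term is always $\cO(|r_0||\xi|^2)$. If $\mu=2$, it is $\cO(|r_0|Q|\xi|)$ by \eqref{E:dh}. Using \eqref{E:lower}, we get in both cases
\[
 H_{e^hr_0}(\Xi)\geq cD^{2K}|\Xi|^2-C\big(|\nu|^2+|r_0|^\mu|\Xi|^2\big).
\]
The Hessian of $\rho-e^hr_0$ is $\cO(D^{2K+1})$. Moreover, $|r_0|\lesssim|\rho|+D^\kappa$ and $|\nu|\lesssim|\partial\rho(\Xi)|+(|\rho|+D^{\kappa-1})|\Xi|$. The powers of $D$ are absorbed by the positive term, and \eqref{E:Pmu} follows.

(c) Write the defining function as $\rho=Er$ with $E>0$ of class $\mathcal{C}^{s-1}$. Let $u=u(z)$ solve $r=0$ on $\{v=0\}$, and put $h(z)=\log E(z,u(z))$. The smooth function $u+F$ is $\cO(\delta^\kappa)$. Hence
\begin{equation}\label{E:u}
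 \partial u(\xi)=\cO(\|\xi\|),\qquad H_u(\xi)=\cO(\|\xi\|^2).
\end{equation}
At the boundary point $(z,u(z))$, extend a given $\xi$ to a vector $\Xi$ with $\partial r(\Xi)=0$. Then $\xi_w=\cO(\|\xi\|)$ and $\partial E(\Xi)=E\,\partial h(\xi)+\cO(\|\xi\|)$. At points where $r=0$, the identity $d\rho=E\,dr+r\,dE$ can be differentiated even if $dE$ is only continuous. This gives
\[
 H_\rho(\Xi,\Xi')=EH_r(\Xi,\Xi')+\partial E(\Xi)\overline{\partial r(\Xi')}\qquad\forall\,\Xi'.
\]
Thus $H_\rho(\Xi)=\cO(\|\xi\|^2)$ by \eqref{E:levi}, and for $\Xi'=(0,1)$ the formula for $\alpha$ gives
\[
 H_\rho(\Xi,\Xi')=E\,r_{\bar w}\,\partial(h+i\psi)(\xi)+\cO(\|\xi\|).
\]
The left side is $\cO(\|\xi\|)$ by the Cauchy--Schwarz inequality for $H_\rho$. This is $(\mathrm{C}_1)$.

(d) Continue as in (c), and regard $\Xi$ as a constant vector. The function
\[
 H_\rho(\Xi)=EH_r(\Xi)+2\RE\big(\partial E(\Xi)\overline{\partial r(\Xi)}\big)+rH_E(\Xi)
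\]
is nonnegative near $p_0$, and its value at $(z,u(z))$ is $\cO(\|\xi\|^2)$. So its $u$-derivative at that point is $\cO(\|\xi\||\xi|)$. Since $r_u=1+R_u$, this derivative equals $r_uH_E(\Xi)+\cO(\|\xi\|^2)$. By the chain rule and \eqref{E:u},
\[
 e^h\big(H_h(\xi)+|\partial h(\xi)|^2\big)=H_E(\Xi)+\cO(\|\xi\||\xi|)=\cO(\|\xi\||\xi|).
\]
In view of \eqref{E:dh}, $h$ satisfies $(\mathrm{C}_2)$.
\end{proof}

The freedom in the choice of $R$ allows us to close up the model.

\begin{proposition}\label{P:closing}
From an admissible triple one can compute a rational domain $\Omega=\{\Phi<0\}\Subset W\times\C$ which is strictly pseudoconvex off $T$ and satisfies $\Phi=b\,r_0+\cO(D^\kappa)$ for a positive trigonometric polynomial $b(x)$.

If $(\mathrm{C}_\mu)$ has a solution which is real-analytic on $W$, then $\Omega$ has a real-analytic defining function which is plurisubharmonic on the boundary if $\mu=1$, and plurisubharmonic if $\mu=2$.
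\end{proposition}

\begin{proof}
Let $b$ be a common denominator of the coefficients of $F$ and $\psi$. With $s_j=|Z_j|^2-1$ we have $e^{ix_j}=Z_j(1+s_j)^{-1/2}$ and $y_j=-\frac12\log(1+s_j)$. Substitute this into $b\,r_0$ and truncate the power series in $s_j$. The result is a real polynomial $\Phi_0=b\,r_0+\cO(D^\kappa)$ with rational coefficients. The polynomial
\[
 B=\sum_js_j^2+|\zeta|^2+|w|^2
\]
is strictly plurisubharmonic and comparable to $D^2$ near $T$. We claim that there is a polynomial $S$ with rational coefficients such that $\Phi=\Phi_0+B^\kappa S$ has the following properties: $\{\Phi\leq0\}\subset\{B<\frac12\}$, the set $\{\Phi<0\}$ is connected, $d\Phi\neq0$ on $\{\Phi=0\}$, and the Levi form is positive definite on $\{\Phi=0\}\setminus T$. These properties are decidable. So, once the claim is proved, $S$ can be found by trying all polynomials in turn.

For small $\varepsilon>0$ the hypersurfaces $\{\Phi_0=0\}$ and $\{B=\varepsilon\}$ meet transversally, because $B$ has a minimum along $T$ which is nondegenerate in the normal directions. By Proposition \ref{P:model}(a), $e^{A\Phi_0}-1$ is strictly plurisubharmonic near their intersection if $A$ is large. A regularized maximum of $e^{A\Phi_0}-1$ and $B-\varepsilon$ therefore rounds off the corner of $\{\Phi_0<0,\,B<\varepsilon\}$ in a strictly pseudoconvex way. Let $\Omega'$ be the component of the resulting set that has $T$ in its boundary. It is smoothly bounded and strictly pseudoconvex off $T$. Choose a smooth defining function $\rho'$ for $\Omega'$ on all of $\C^n$ with $\rho'=\Phi_0$ near $T$.

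Let $S_1$ be a polynomial with rational coefficients which is $\mathcal{C}^2$-close on $\{B\leq2\}$ to the smooth function $(\rho'-\Phi_0)/B^\kappa$. Put $S=S_1+B^M$ with $M$ large. Then $\Phi>0$ on $\{\frac12\leq B\leq2\}$. Also $\Phi>0$ on $\{B\geq2\}$, where every polynomial is bounded by a power of $B$. On $\{B\leq\frac12\}$, the function $\Phi$ is $\mathcal{C}^2$-close to $\rho'$, and $S$ stays bounded in $\mathcal{C}^2$. Proposition \ref{P:model}(a) gives strict pseudoconvexity off $T$ in a neighborhood of $T$ that does not depend on the approximation. Outside this neighborhood strict pseudoconvexity is stable under small perturbations, and so are the remaining properties. This proves the claim.

Finally, let $h$ be a real-analytic solution of $(\mathrm{C}_\mu)$. Then $\rho=e^h\Phi/b$ satisfies \eqref{E:Pmu} near $T$ by Proposition \ref{P:model}(b), and near all other boundary points by strict pseudoconvexity. Apply Lemma \ref{L:GH}.
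\end{proof}

\section{Two algebraic lemmata}\label{S:algebra}

\begin{lemma}\label{L:FE}
From a Turing machine $\cM$ one can compute $m\geq2$ and $g,a_0,\dots,a_m\in\Q[X_1,X_2]$, with $a_0(0)=0$, $a_1=1$ and $a_2=X_1$, such that the following holds. If $\cM$ never halts, then \eqref{E:FE} has a solution by real power series which converge on the unit bidisc. If $\cM$ halts, then \eqref{E:FE} has no solution by formal power series.
\end{lemma}

\begin{proof}
Take $(\theta_1,\dots,\theta_I;j_0)$ from Conway's theorem. We may assume that the $\theta_i$ are distinct and different from $1$, and that $j_0$ is not terminal. Indeed, repeated fractions can be deleted, and in the other two cases the outcome is evident, so that the data can be replaced by $(2;1)$ or $(\frac12;2)$. Consider real sequences $(c_j)_{j\geq0}$ such that
\begin{equation}\label{E:seq}
 c_{j_0}=1,\qquad c_j=0\ \text{ if $j$ is terminal},\qquad c_j=c_{j^+}\ \text{ otherwise}.
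\end{equation}
If $\cM$ halts, there is none. If $\cM$ never halts, we get one by setting $c_j=0$ if the orbit of $j$ reaches a terminal integer, and $c_j=1$ if it does not.

Let $A_0>j_0$ be a common multiple of the denominators of the $\theta_i$, and set $A_i=\theta_iA_0$. These are distinct positive integers. For each $i\in\{0,\dots,I\}$, the series $\varphi(s)=\sum c_js^j$ has a unique decomposition
\[
 \varphi(s)=\sum_{0\leq l<A_i}s^l\varphi_{il}(s^{A_i}).
\]
Let $j=A_0k+l$ with $0\leq l<A_0$. Then $j$ is terminal if and only if $l$ is, and $l^+=\theta_il$ implies $j^+=A_ik+l^+$ with $l^+<A_i$. Hence \eqref{E:seq} says that
\[
 \varphi_{0j_0}(0)=1,\qquad\varphi_{0l}=0\ \text{ if $l$ is terminal},\qquad\varphi_{0l}=\varphi_{il^+}\ \text{ if } l^+=\theta_il.
\]
Use the last two relations to eliminate all $\varphi_{0l}$. Write the series that replaces $\varphi_{0j_0}$ as $1+s\tilde\varphi(s)$, and call the remaining free series $f_3,\dots,f_m$. Then \eqref{E:seq} is equivalent to a system
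\begin{equation}\label{E:mahler}
 \varphi(s)=\gamma_i(s)+\sum_{k=3}^m\alpha_{ik}(s)f_k(s^{A_i}),\qquad i=0,\dots,I,
\end{equation}
with explicit $\gamma_i,\alpha_{ik}\in\Z[s]$. If $\cM$ never halts, this system has a solution with coefficients in $\{0,1\}$.

Set
\[
 a_0=\prod_{i=0}^I\big(X_2-X_1^{3A_i}\big),\qquad \omega(s)=s^2\prod_{i<i'}\big(s^{3A_i}-s^{3A_{i'}}\big).
\]
Lagrange interpolation in $X_2$ gives polynomials $g$ and $a_3,\dots,a_m$ such that, for all $i$,
\[
 g(s,s^{3A_i})=\omega(s)\gamma_i(s^3),\qquad a_k(s,s^{3A_i})=\omega(s)\alpha_{ik}(s^3).
\]
Here the factor $\omega$ clears the denominators.

Given a solution of \eqref{E:mahler} on the unit disc, put $f(s)=\omega(s)\varphi(s^3)$ and $f_1=f_2=0$. Then $f(X_1)-g-\sum_{k\geq1}a_kf_k(X_2)$ is holomorphic on the bidisc and vanishes on each curve $X_2=X_1^{3A_i}$. So it is divisible by $a_0$, which gives \eqref{E:FE}.

Conversely, restrict a formal solution of \eqref{E:FE} to $X=(s,s^{3A_i})$, and keep only the powers of $s$ whose exponent is $2$ modulo $3$. The terms with $f_0,f_1,f_2$ drop out. On the right there remains $\omega(s)$ times the right side of \eqref{E:mahler} at $s^3$, and the left side does not depend on $i$. Thus \eqref{E:mahler} has a formal solution, and $\cM$ never halts.
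\end{proof}

The second lemma realizes the $a_i$ as the coefficients of an interpolation formula. Let $\cP_j$ be the space of real polynomials in $\eta$ of degree at most $j$. Primes denote derivatives in $\eta$.

\begin{lemma}\label{L:interp}
Let $\mu\in\{1,2\}$, let $a_0,\dots,a_m$ be as in Lemma \ref{L:FE}, and put $p(\eta)=\eta(\eta-1)\cdots(\eta-m)$. One can compute a rational $\varepsilon\in(0,1)$ and polynomials $q,U_0,\dots,U_m$ in $\eta$, with coefficients in $\Q(X)$ that are regular on $[-\varepsilon,\varepsilon]^2$, such that $q$ is monic of degree greater than $4m$ and the following holds. Set $e=\deg(pq)$ and $d=e+\mu(m+1)$. Then for all $X\in[-\varepsilon,\varepsilon]^2$:
\begin{itemize}
\item[(i)] The roots of $pq$ are real and simple.
\item[(ii)] The polynomials $1,U_0,\dots,U_m$ form a basis of
\[
 \cV_X=\big\{U\in\cP_d:\ p^\mu\text{ divides }U',\ \ q\text{ divides }U^{(\mu)}\big\}.
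\]
\item[(iii)] The coefficient of $\eta^d$ in $U_i$ is $a_i(X)$.
\item[(iv)] The values $U_i(k)$, $k=0,\dots,m$, do not depend on $X$. They vanish if $i=0$ or $k=0$, and the matrix $(U_i(k))_{1\leq i,k\leq m}$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
For $\chi\in\cP_{\mu m}$ let $\lc(\chi)$ be the coefficient of $\eta^{\mu m}$. For any polynomial $q$ define functionals on $\cP_{\mu m}$ by
\[
 L^q_{kj}(\chi)=\int_{k-1}^k\eta^jpq\chi\,d\eta,\qquad 1\leq k\leq m,\quad 0\leq j<\mu.
\]

\noindent\textsc{Step 1}: \emph{the point $X=0$.} Let $Y=p^{\mu+1}E$, where $E$ is monic of degree $M>4m$ with simple negative rational roots. Then $Y^{(\mu)}=c\,pq_0$ with $q_0$ monic of degree $\mu m+M$. By Rolle's theorem the roots of $pq_0$ are real and simple. Integration by parts gives
\[
 cL^{q_0}_{kj}(\chi)=(-1)^\mu\int_{k-1}^kY\cdot(\eta^j\chi)^{(\mu)}\,d\eta .
\]
In particular $L^{q_0}_{kj}(1)=0$. We claim that $E$ can be chosen so that
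\begin{itemize}
\item[(1)] the $\mu m$ functionals $L^{q_0}_{kj}$ are linearly independent,
\item[(2)] $\lc$ and the $L^{q_0}_{kj}$ with $j<\mu-1$ are linearly independent.
\end{itemize}
First take $E=(\eta+1)^M$. The function $Y$ has constant sign on $(k-1,k)$, and as $M\to\infty$ the normalized measure $Y\,d\eta$ on this interval tends to the point mass at $k$. So a multiple of $L^{q_0}_{kj}$ tends to the functional $(\eta^j\chi)^{(\mu)}(k)$. If all these limit functionals vanish on $\chi$, then $\chi'\in\cP_{\mu m-1}$ has $\mu m$ zeros with multiplicity, and $\chi$ is constant. Hence they are independent. For $\mu=2$, the functionals $\chi''(1),\dots,\chi''(m),\lc(\chi)$ are independent because $2m-2\geq m$. For $\mu=1$, (2) is trivial. Thus (1) and (2) hold for large $M$. They persist when the roots of $E$ are moved slightly to distinct rational numbers. A suitable $E$ can therefore be found by a search.

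By (1), the $L^{q_0}_{kj}$ span the functionals that vanish on constants. So $\lc=\sum\beta_{kj}L^{q_0}_{kj}$ with rational $\beta_{kj}$, and the vector $(\beta_{k,\mu-1})_k$ is nonzero by (2). As $a_1=1$, there is $\Gamma\in GL_m(\Q)$ with $\sum_{i=1}^m\Gamma_{ki}a_i(0)=\beta_{k,\mu-1}$. Put
\[
 \beta_{k,\mu-1}(X)=\sum_{i=1}^m\Gamma_{ki}a_i(X),\qquad\beta_{kj}(X)=\beta_{kj}\quad\text{for }j<\mu-1.
\]

\noindent\textsc{Step 2}: \emph{the polynomial $q$.} We look for a monic $q$ of the same degree as $q_0$ such that
\begin{equation}\label{E:quad}
 \lc(\chi)=a_0(X)\chi(0)+\sum_{k,j}\beta_{kj}(X)L^q_{kj}(\chi)\qquad\forall\,\chi\in\cP_{\mu m}.
\end{equation}
These are $\mu m+1$ linear equations for the coefficients of $q-q_0$, and $q=q_0$ solves them at $X=0$. We claim that they have rank $\mu m+1$ at $X=0$. Let $\beta$ be the function on $[0,m]$ which equals $\sum_j\beta_{kj}\eta^j$ on $(k-1,k)$. If the claim fails, there is $\chi\neq0$ such that $\beta p\chi$ is orthogonal on $[0,m]$ to all polynomials of degree less than $\deg q_0$. But $\beta p\chi$ is not identically zero and changes sign at most $4m$ times, so it is not orthogonal to $\cP_{4m}$. This proves the claim. Cramer's rule now gives a solution $q$ of \eqref{E:quad} which is rational in $X$, regular at $0$, and equal to $q_0$ at $0$. Property (i) holds for $X$ near $0$.

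\smallskip
\noindent\textsc{Step 3}: \emph{the basis.} For $X$ near $0$, the functionals $L^q_{kj}$ and $\chi(0)$ are coordinates on $\cP_{\mu m}$. Define $\chi_0,\dots,\chi_m$ by $L^q_{kj}(\chi_i)=0$ for $j<\mu-1$ and
\[
 \chi_0(0)=1,\quad L^q_{k,\mu-1}(\chi_0)=0,\qquad\chi_i(0)=0,\quad L^q_{k,\mu-1}(\chi_i)=(\Gamma^{-1})_{ik}\quad(i\geq1).
\]
By \eqref{E:quad}, $\lc(\chi_i)=a_i(X)$ for $i=0,\dots,m$. A polynomial $U$ lies in $\cV_X$ if and only if $U^{(\mu)}=pq\chi$ with $\chi\in\cP_{\mu m}$ and, in case $\mu=2$, also $U'(0)=0$ and $L^q_{k0}(\chi)=0$ for all $k$. For such $U$,
\[
 U(k)-U(k-1)=(-1)^{\mu-1}L^q_{k,\mu-1}(\chi).
\]
Let $U_i$ be the $\mu$-fold integral from $0$ of $\frac{d!}{(d-\mu)!}pq\chi_i$. Then (ii)--(iv) hold for $X$ near $0$. A suitable $\varepsilon$ can be found by Tarski's theorem.
\end{proof}

\section{Plurisubharmonicity on and near the boundary}\label{S:main}

In this section we prove the main result.

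\begin{theorem}\label{T:main}
Let $n\geq3$. From a Turing machine $\cM$ one can compute rational domains $\Omega_1,\Omega_2\subset\C^n$ whose boundaries contain the torus $T=\{|Z_1|=\dots=|Z_{n-1}|=1,\ Z_n=0\}$ and are strictly pseudoconvex off $T$, such that the following holds with $p_0=(1,\dots,1,0)$.
\begin{itemize}
\item[(i)] If $\cM$ never halts, then $\Omega_1$ has a real-analytic defining function which is plurisubharmonic on the boundary, and $\Omega_2$ has a plurisubharmonic real-analytic defining function.
\item[(ii)] If $\cM$ halts, then no smooth local defining function for $\Omega_1$ near $p_0$ is plurisubharmonic on the boundary, and no smooth local defining function for $\Omega_2$ near $p_0$ is plurisubharmonic.
\item[(iii)] In either case, $\Omega_2$ has a real-analytic defining function which is plurisubharmonic on the boundary.
\end{itemize}
\end{theorem}

In (i), a regularized maximum with a negative constant turns the function for $\Omega_2$ into a smooth one that is plurisubharmonic on a neighborhood of $\overline\Omega_2$.

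Fix $\mu\in\{1,2\}$ and take the data of Lemmata \ref{L:FE} and \ref{L:interp}. On $W=(\C/2\pi\Z)^{n-1}$ put
\[
 X=(\varepsilon\sin x_1,\varepsilon\sin x_2),\quad\tau=|(y_2,\dots,y_{n-1})|,\quad t=\tau^4,\quad\sigma=(y_1^2+t^2)^{1/2}.
\]
Note that $\sigma\lesssim\delta\lesssim\sigma^{1/4}$. By a \emph{form} we mean a homogeneous polynomial in $(y_1,t)$ whose coefficients are periodic real-analytic functions of $(x_1,x_2)$. Let
\[
 p^*=t^{m+1}p(y_1/t),\qquad q^*=t^{\deg q}q(y_1/t),\qquad U^*=t^dU(y_1/t)\quad\text{for }U\in\cP_d.
\]
The Levi form in the direction $z_1$ will be modelled on
\[
 \lambda=\sigma^{2(d-e-2)}(p^*q^*)^2+\tau^2t^{2(d-\mu-m-1)}(p^*)^2+\tau^2t^{2d}.
\]
Next, let $g_1=g-X_1g_{X_1}$, $g_2=g_{X_1}$, and $g_i=0$ for $i\geq3$. As $a_1=1$ and $a_2=X_1$,
\begin{equation}\label{E:gi}
 \sum_{i\geq1}a_ig_i=g,\qquad\sum_{i\geq1}a_i\,\partial_{x_1}g_i=0.
\end{equation}
With $J$ denoting integration in $y_1$ from $0$, we define $K=4d+2$ and
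\[
 G=\sum_{j=0}^2(-1)^j\partial_{x_1}^{2j}J^{2j+2}\lambda,\qquad F=t+G+\delta^{2K+2},\qquad\psi=-J\sum_{i\geq1}(\partial_{x_1}g_i)\,U_i^*.
\]
Then $\psi$ is a form of degree $d+1$. It is divisible by $t$, by \eqref{E:gi} and Lemma \ref{L:interp}(iii).

We first record which forms are controlled by $\lambda$. We have
\begin{equation}\label{E:lambda}
 \sqrt\lambda\approx\sigma^{d-e-2}|p^*q^*|+\sigma^{d-\mu-m-3/4}|p^*|+\sigma^{d+1/4}.
\end{equation}
Indeed, where $|y_1|\geq Ct$ with $C$ large, both sides are comparable to $\sigma^{d-2}$. Elsewhere $t\approx\sigma$ and $\tau\approx\sigma^{1/4}$. By \eqref{E:lambda}, a form is $o(\sqrt\lambda)$ in each of the following cases:
\begin{itemize}
\item[(F1)] its degree is at least $d+1$,
\item[(F2)] its degree is at least $d-\mu+1$ and it is divisible by $p^*$,
\item[(F3)] its degree is $d-1$ and it is divisible by $p^*q^*$.
\end{itemize}
A form of degree $d-2$ that is divisible by $p^*q^*$ is $\cO(\sqrt\lambda)$. From the definition of $\cV_X$ we obtain
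\begin{equation}\label{E:Ui}
 \partial_{y_1}U_i^*=o(\sqrt\lambda),\qquad\text{and}\qquad\partial_{y_1}^2U_i^*=\cO(\sqrt\lambda)\ \text{ if }\mu=2.
\end{equation}
Also $\delta^K\lesssim\sigma^{d+1/2}=o(\sqrt\lambda)$.

\begin{lemma}\label{L:adm}
The triple $(F,\psi,K)$ is admissible, and for $\xi=(\xi_1,\xi'')$,
\begin{equation}\label{E:norm}
 \|\xi\|\approx\sqrt\lambda\,|\xi_1|+(\tau+\delta^K)|\xi''|.
\end{equation}
\end{lemma}

\begin{proof}
Regard $\lambda$ as a polynomial in $(y_1,t)$ with coefficients depending on $x$ and $\tau^2$. All its monomials have degree at least $2d-4$, and the only one without a factor $t$ is $y_1^{2d-4}$, with coefficient $1$. Thus $G=c\,y_1^{2d-2}+tG_1$, where all monomials of $G_1$ have degree at least $2d-3$. Since $d\geq5$, we get for $j,k\geq2$
\begin{gather*}
 4G_{z_1\bar z_1}=\lambda+\partial_{x_1}^6J^6\lambda=\lambda+\cO(\sigma^{2d+2})=\lambda+o(\lambda),\\
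 G_{z_1\bar z_j}=\cO(\tau^3\sigma^{2d-4})=o(\tau\sqrt\lambda),\qquad G_{z_j\bar z_k}=\cO(\tau^2\sigma^{2d-3})=o(\tau^2).
\end{gather*}
Moreover, $H_t(\xi)\approx\tau^2|\xi''|^2$ and $H_{\delta^{2K+2}}(\xi)\approx\delta^{2K}|\xi|^2$. This proves \eqref{E:norm} and (A1).

By \eqref{E:Ui} and (F1), $4\psi_{z_1\bar z_1}=\psi_{y_1y_1}+\psi_{x_1x_1}=o(\sqrt\lambda)$. The other entries of $H_\psi$ are $\cO(\tau^2)$, since $t$ divides $\psi$. This gives (A2).

Finally, $F_{z_1}=\cO(\sigma^{2d-3}+\delta^{2K+1})$ and $F_{z_j}=\cO(\tau^3+\delta^{2K+1})$ for $j\geq2$. Hence $\partial F(\xi)=o(\delta\|\xi\|)$. Also $\delta\psi_{z_1}=\cO(\sigma^{d+1/4})$ and $\psi_{z_j}=\cO(\tau^3)$ for $j\geq 2$. Hence $\delta\,\partial\psi(\xi)=\cO(\|\xi\|)$. These two estimates imply (A3).
\end{proof}

By \eqref{E:norm}, condition $(\mathrm{C}_1)$ for $\xi''=0$ reads
\begin{equation}\label{E:first}
 h_{x_1}+\psi_{y_1}=\cO(\sqrt\lambda),\qquad h_{y_1}-\psi_{x_1}=\cO(\sqrt\lambda),
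\end{equation}
and $(\mathrm{C}_2)$ requires in addition
\begin{equation}\label{E:second}
 h_{x_1x_1}+h_{y_1y_1}=\cO(\sqrt\lambda).
\end{equation}
Suppose that $h$ is the sum of a smooth function of $z_1$ and a smooth multiple of $t$. Then every derivative of $h$ or $\psi$ of order at most two that involves some $z_j$, $j\geq2$, is $\cO(\tau^2)$. So for such $h$, \eqref{E:first} implies $(\mathrm{C}_1)$, and \eqref{E:first} together with \eqref{E:second} implies $(\mathrm{C}_2)$.

\begin{lemma}\label{L:suff}
If $\cM$ never halts, then $(\mathrm{C}_\mu)$ has a solution which is real-analytic on $W$.
\end{lemma}

\begin{proof}
Take the convergent solution of \eqref{E:FE} and set
\[
 U=f_0(X)U_0+\sum_{i=1}^m\big(f_i(X_2)+g_i(X)\big)U_i,\qquad h=U^*+J\psi_{x_1}.
\]
By Lemma \ref{L:interp}(iii), \eqref{E:gi} and \eqref{E:FE}, the coefficient of $\eta^d$ in $U$ is $f(X_1)$. Hence $h-f(X_1)y_1^d$ is divisible by $t$. It remains to verify \eqref{E:first} and, if $\mu=2$, \eqref{E:second}.

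By Lemma \ref{L:interp}(iv), the form $A=U^*_{x_1}+\psi_{y_1}$ of degree $d$ vanishes for $y_1=kt$, $k=0,\dots,m$. So $p^*$ divides $A$, and it divides $A_{x_1}$ because $p^*$ does not depend on $x$. Now
\begin{gather*}
 h_{x_1}+\psi_{y_1}=A+J\psi_{x_1x_1},\qquad h_{y_1}-\psi_{x_1}=U^*_{y_1},\\
 h_{x_1x_1}+h_{y_1y_1}=A_{x_1}+U^*_{y_1y_1}+J\psi_{x_1x_1x_1}.
\end{gather*}
The required estimates follow from (F1), (F2) and \eqref{E:Ui}.
\end{proof}

\begin{lemma}\label{L:nec}
If $(\mathrm{C}_\mu)$ has a smooth solution $h$ near $0$, then $\cM$ never halts.
\end{lemma}

\begin{proof}
For $x=(x_1,x_2)$ near $0$ and $\eta\in\R$ consider the curve
\[
 \gamma(s)=(x_1+i\eta s^4,\ x_2+is,\ 0,\dots,0),\qquad s\to0^+.
\]
Let $U^{[j]}(x,\eta)$ be the coefficient of $s^{4j}$ in the Taylor expansion of $h\circ\gamma$. It is a polynomial of degree at most $j$ in $\eta$, with coefficients that are smooth in $x$. Its derivatives $\partial_{x_1}U^{[j]}$, $(U^{[j]})'$ and $(U^{[j]})''$ are the coefficients of $s^{4j}$ in $h_{x_1}\circ\gamma$, of $s^{4j-4}$ in $h_{y_1}\circ\gamma$, and of $s^{4j-8}$ in $h_{y_1y_1}\circ\gamma$. Put $U=U^{[d]}$. By the definition of $\lambda$,
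\[
 \sqrt\lambda\circ\gamma=
 \begin{cases}
 \cO(s^{4(d-2)})&\text{for all }\eta,\\
 \cO(s^{4(d-\mu)+1})&\text{if }q(\eta)=0,\\
 \cO(s^{4d+1})&\text{if }p(\eta)=0.
 \end{cases}
\]

We claim that $U\in\cV_X$. By \eqref{E:first} and (F1), $h_{y_1}=\cO(\sqrt\lambda)$. The coefficient of $s^{4(d-1)}$ shows that $U'$ vanishes at the roots of $p$ and, if $\mu=1$, at the roots of $q$. By Lemma \ref{L:interp}(i), this proves the claim for $\mu=1$.

Let $\mu=2$. The coefficient of $s^{4(d-3)}$ in $h_{y_1}\circ\gamma$ vanishes for all $\eta$, so $U^{[d-2]}$ does not depend on $\eta$. The first estimate in \eqref{E:first}, at $\eta=0$, shows that it does not depend on $x_1$ either. Therefore the coefficient of $s^{4(d-2)}$ on the left side of \eqref{E:second} is $U''+\partial_{x_1}^2U^{[d-2]}=U''$. Hence $U''$ vanishes at all roots of $pq$, and the claim follows.

By Lemma \ref{L:interp}(ii) we can write
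\[
 U=\tilde f+f_0U_0+\sum_{i=1}^m(f_i+g_i)U_i
\]
with smooth functions $\tilde f,f_0,\dots,f_m$ of $x$. The coefficient of $s^{4d}$ in the first estimate of \eqref{E:first}, at $\eta=k$, gives
\[
 \partial_{x_1}\tilde f+\sum_{i=1}^m(\partial_{x_1}f_i)\,U_i(k)=0,\qquad k=0,\dots,m.
\]
By Lemma \ref{L:interp}(iv), the functions $f_1,\dots,f_m$ depend on $x_2$ only.

The coefficient of $\eta^d$ in $U$ is $f=g+\sum_{i=0}^ma_if_i$. It is also the coefficient of $y_1^d$ in the Taylor expansion of $h(x_1+iy_1,x_2,0,\dots,0)$. Where $\tau=0$ we have $\psi_{y_2}=0$, so that $(\mathrm{C}_1)$ in the direction $z_2$ and \eqref{E:norm} give $h_{x_2}=\cO(|y_1|^K)$. Since $K>d$, the function $f$ depends on $x_1$ only.

As $X_1,X_2$ are coordinates near $x=0$, we have found a smooth solution of \eqref{E:FE}. Its Taylor series is a formal solution, and Lemma \ref{L:FE} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
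Let $\Omega_\mu$ be the domain that Proposition \ref{P:closing} assigns to $(F,\psi,K)$. Then (i) follows from Lemma \ref{L:suff} and Proposition \ref{P:closing}, and (ii) follows from Lemma \ref{L:nec} and Proposition \ref{P:model}(c),(d).

For (iii) let $\mu=2$. By Hermite interpolation, choose $U\in\cP_{2m+1}$ such that
\[
 U(k)=\sum_{i\geq1}g_i(X)U_i(k),\qquad U'(k)=0,\qquad k=0,\dots,m.
\]
As $2m+1<d$, the form $h=U^*$ is divisible by $t$. The forms $h_{x_1}+\psi_{y_1}$ and $h_{y_1}$ are divisible by $p^*$ and have degree at least $d-1$. So \eqref{E:first} holds by (F1) and (F2). Thus $h$ satisfies $(\mathrm{C}_1)$, and Proposition \ref{P:closing} gives (iii).
\end{proof}

\begin{corollary}\label{C:undecidable}
Let $n\geq3$, and consider the rational domains in $\C^n$ that have a plurisubharmonic smooth defining function.
\begin{itemize}
\item[(a)] This class is not decidable, and not even recursively enumerable. The same is true if ``plurisubharmonic'' is replaced by ``plurisubharmonic on the boundary'', or ``smooth'' by ``real-analytic'', or ``defining function'' by ``local defining function near $p_0$'', in any combination.
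\item[(b)] For every computable sequence of decidable conditions, each sufficient for membership in the class, some domain in the class satisfies none of them.
\item[(c)] If ZFC is consistent, then one can write down a domain in the class whose membership is not provable in ZFC.
\end{itemize}
\end{corollary}

\begin{proof}
For each variant in (a) there is $\mu$ such that $\Omega_\mu$ has the property exactly when $\cM$ never halts. This gives (a). The domains that satisfy one of the conditions in (b) form a recursively enumerable class, so (b) follows from (a). For (c), take $\Omega_2$ for a machine that searches for a contradiction in ZFC. Theorem \ref{T:main} is a theorem of ZFC. A proof of membership would therefore prove the consistency of ZFC, contrary to G\"odel's second incompleteness theorem.
\end{proof}

\section{Defining functions of class \texorpdfstring{$\mathcal{C}^2$}{C2}}\label{S:C2}

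In high dimensions, a single family of domains serves for all smoothness classes and for both notions of plurisubharmonicity.

\begin{theorem}\label{T:C2}
There is $n_0$ such that the following holds for every $n\geq n_0$. From a Turing machine $\cM$ one can compute a rational domain $\Omega\subset\C^n$, whose Levi form has at most one vanishing eigenvalue at each point, with $p_0=(1,\dots,1,0,0)\in b\Omega$ and the following properties.
\begin{itemize}
\item[(i)] If $\cM$ never halts, then $\Omega$ has a plurisubharmonic real-analytic defining function.
\item[(ii)] If $\cM$ halts, then no $\mathcal{C}^2$ local defining function for $\Omega$ near $p_0$ is plurisubharmonic on the boundary.
\end{itemize}
\end{theorem}

The notation of this section is independent of Sections \ref{S:algebra} and \ref{S:main}. The multiplier is now only of class $\mathcal{C}^1$. We compensate for this by making its first derivatives solve a system that contains the Cauchy--Riemann equations.

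\begin{lemma}\label{L:vector}
For every sufficiently large $k$ one can compute from $\cM$ a real vector field $V$ and real functions $g$ and $P\geq0$ on $(\R/2\pi\Z)^k$, all given by trigonometric polynomials with rational coefficients, such that the following holds.
\begin{itemize}
\item[(i)] If $\cM$ never halts, then $|Vh-g|\leq C\sqrt P$ for some real-analytic function $h$ on $(\R/2\pi\Z)^k$.
\item[(ii)] If $\cM$ halts, then no $\mathcal{C}^1$ function $h$ near $0$ satisfies $Vh=g$ on $\{P=0,\ V\neq0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ and $a$ be as in the Davis--Putnam--Robinson--Matiyasevich theorem. Following \cite{DL84}, consider the system
\[
 \bar\partial\varphi=0,\qquad\prod_{j=1}^m(1-\eta_j)\cdot Q\Big(a,\eta_1\frac{\partial}{\partial\eta_1},\dots,\eta_m\frac{\partial}{\partial\eta_m}\Big)\varphi=1
\]
on $\C^m$. A distribution solution near $0$ is holomorphic, and its Taylor coefficients satisfy $Q(a,\alpha)\varphi_\alpha=1$ for all $\alpha$. So there is no solution if $\cM$ halts. Otherwise $\sum\eta^\alpha/Q(a,\alpha)$ is a solution on the unit polydisc.

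Pass to real coordinates $X\in\R^{2m}$, split into real and imaginary parts, and introduce derivatives as new unknowns. Each equation is then either of order zero or of the form $\partial u/\partial X_j=u'$. After adding one unknown $u_*$, the only inhomogeneous equation is $u_*=1$. By adding copies of unknowns we arrange that each unknown is differentiated in at most one equation. Finally, we add one unused unknown for each equation of order zero, and equations $0=0$ as needed. The system becomes
\begin{equation}\label{E:system}
 V_iu_i+\sum_{j=1}^NA_{ij}(X)u_j=g_i,\qquad i=1,\dots,N.
\end{equation}
Here $V_i$ is a coordinate vector field or zero, $A_{ij}\in\Q[X]$, and $g_i\in\{0,1\}$. If the left side is identically zero, then $g_i=0$. The number $N$ does not depend on $\cM$.

Let $k\geq2m+N$, and put $X_j=\frac12\sin x_j$, $s_i=\sin x_{2m+i}$ and $\Pi=\prod_{j\leq 2m+N}\cos x_j$. The remaining variables play no role. Define
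\[
 V=\Pi\sum_is_i\Big(V_i+s_i\sum_jA_{ij}\frac{\partial}{\partial s_j}\Big),\qquad g=\Pi\sum_is_i^2g_i,\qquad P=\sum_{i<j}s_i^2s_j^2.
\]
Because of the factor $\Pi$, the coefficients of $V$ in the coordinates $x$ are trigonometric polynomials.

If $\cM$ never halts, then \eqref{E:system} has a real-analytic solution near $[-\frac12,\frac12]^{2m}$. For $h=\sum s_iu_i(X)$ we get $Vh-g=\Pi\sum_{i\neq j}s_is_jV_iu_j$. This proves (i).

Conversely, let $h$ be a function as in (ii), and set $u_j(X)=h_{s_j}(X,0)$. Fix $i$ such that the left side of \eqref{E:system} is not identically zero. Then $V\neq0$ on a dense subset of $\{s_j=0\text{ for all }j\neq i\}$. By continuity, with $e_i$ the $i$-th unit vector,
\[
 V_ih(X,se_i)+s\sum_jA_{ij}(X)h_{s_j}(X,se_i)=sg_i
\]
for all small $X$ and $s$. Subtract the same identity at $s=0$, divide by $s$, and let $s\to0$. The difference quotients of $h$ converge uniformly to $u_i$. So \eqref{E:system} holds in the sense of distributions, and $\cM$ never halts.
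\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C2}]
Take $V,g,P$ from Lemma \ref{L:vector} with $k=n-2$, and let $W=(\C/2\pi\Z)^{k}\times\C$. Identify $V$ with its vector of coefficients, and put $\tau=|\zeta|$ and $\phi=V(x)\cdot y$. Let
\[
 G=\tfrac1{36}\tau^{12}-\tfrac18\phi\tau^8+\tfrac14\phi^2\tau^4,\qquad\Lambda=\tau|\tau^4-\phi|.
\]
The function $G$ is modelled on the example in \cite[Theorem 3.1]{GH22}, with $\phi$ in place of $\IM w$. It satisfies
\begin{equation}\label{E:G}
 G_{\zeta\bar\zeta}=\Lambda^2,\qquad G_{\phi\zeta}=\tfrac12\bar\zeta\tau^6+\cO(\tau^2\Lambda),\qquad G_{\phi\zeta\bar\zeta}=\cO(\tau\Lambda).
\end{equation}
Define $K=8$ and
\[
 F=2|y|^2+G+\tfrac1{1024}|V|^2\tau^{16}+(P+|y|^2)\tau^{12}+\delta^{18},\qquad\psi=\tfrac14\,g\,G_\phi.
\]

\noindent\textsc{Step 1}: \emph{admissibility.} Write $\xi=(\xi',\xi_0)$, where $\xi_0$ is the $\zeta$-component, and set
\[
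 \tilde\xi=\xi'+\tfrac i4\bar\zeta\tau^6\xi_0V,\qquad\omega=\Lambda+(\sqrt P+|y|)\tau^5+\delta^8,\qquad[\xi]=|\tilde\xi|+\omega|\xi_0|.
\]
Then $\tau|\xi'|+\delta^8|\xi|\lesssim[\xi]$. Let $F_0=F-\delta^{18}$. Since $\phi_{\bar z_j}=\frac i2V_j+\cO(|y|)$, where $V_j$ now denotes the $j$-th coefficient of $V$, we get from \eqref{E:G}
\begin{gather*}
 H_{F_0}(\xi',0)=\big(1+\cO(\tau^4)\big)|\xi'|^2,\qquad(F_0)_{\zeta\bar z_j}=\tfrac i4\bar\zeta\tau^6V_j+\cO(\tau^2\omega),\\
 (F_0)_{\zeta\bar\zeta}=\Lambda^2+\tfrac1{16}|V|^2\tau^{14}+36(P+|y|^2)\tau^{10}.
\end{gather*}
Here $(\xi',0)$ stands for the vector with $\xi_0=0$. Completing the square gives
\[
 H_{F_0}(\xi)=|\tilde\xi|^2+\big(\Lambda^2+36(P+|y|^2)\tau^{10}\big)|\xi_0|^2+\cO(\tau[\xi]^2).
\]
As $H_{\delta^{18}}(\xi)\approx\delta^{16}|\xi|^2$, it follows that $\|\xi\|\approx[\xi]$, and (A1) holds.

By \eqref{E:G}, $\psi_{\zeta\bar\zeta}=\cO(\tau\omega)$. The other entries of $H_\psi$ are $\cO(\tau^3)$. Hence $H_\psi(\xi)=\cO(\tau\|\xi\||\xi|)$, which gives (A2).

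Next, $G_{z_j}=\cO(\tau^4)$ and $G_\zeta=\cO(\tau^{11}+\tau\Lambda^2)=\cO(\tau^2\omega)$, while $|y||\xi'|\lesssim(|y|+\tau^2)\|\xi\|$. The last three terms of $F$ have gradient $\cO(\delta^{11})$. Thus
\[
 \partial F(\xi)=\cO\big((|y|+\delta^2)\|\xi\|\big).
\]
From \eqref{E:G} and $\psi_{z_j}=\cO(\tau^4)$ we get
\begin{equation}\label{E:dpsi}
 \partial\psi(\xi)=\tfrac18\,g\,\bar\zeta\tau^6\xi_0+\cO(\tau^2\|\xi\|).
\end{equation}
Since $\delta\tau^7\leq\omega$ and $(|y|+\delta^2)\tau^7=\cO(\delta\omega)$, condition (A3) follows.

Let $\Omega$ be the domain given by Proposition \ref{P:closing}. It is strictly pseudoconvex off $T$. On $T$ its Levi form is a positive multiple of $|\xi'|^2$, so exactly one eigenvalue vanishes.

\smallskip
\noindent\textsc{Step 2}: \emph{proof of} (i). Let $h=h(x)$ be the function from Lemma \ref{L:vector}(i). Then $\partial h(\xi)=\frac12\nabla h\cdot\xi'$, and \eqref{E:dpsi} gives
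\[
 \partial(h+i\psi)(\xi)=\tfrac i8(g-Vh)\bar\zeta\tau^6\xi_0+\cO(\|\xi\|)=\cO(\|\xi\|).
\]
Moreover, $|H_h(\xi)|\lesssim|\xi'|^2\lesssim|\tilde\xi|^2+\tau^{14}|\xi_0|^2\lesssim\|\xi\||\xi|$. So $h$ satisfies $(\mathrm{C}_2)$, and Proposition \ref{P:closing} applies.

\smallskip
\noindent\textsc{Step 3}: \emph{proof of} (ii). Suppose that some $\mathcal{C}^2$ local defining function near $p_0$ is plurisubharmonic on the boundary. By Proposition \ref{P:model}(c), condition $(\mathrm{C}_1)$ has a $\mathcal{C}^1$ solution $h(x,y,\zeta)$ near $0$. Fix $x$ near $0$ with $P(x)=0$ and $V(x)\neq0$. For small $\tau>0$ consider the circle
\[
 y=\tau^4V(x)/|V(x)|^2,\qquad\zeta=\tau e^{i\theta},\qquad0\leq\theta\leq2\pi.
\]
On this circle $\Lambda=0$ and $\omega=\cO(\tau^8)$, with constants depending on $x$. The vector $\xi=(\frac14\tau^8V,\,i\zeta)$ has $\tilde\xi=0$, so $\|\xi\|=\cO(\tau^9)$. Taking twice the real part in $(\mathrm{C}_1)$ and using \eqref{E:dpsi}, we find
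\[
 \frac{\partial h}{\partial\theta}+\frac{\tau^8}4\big(V\cdot\nabla_xh-g\big)=\cO(\tau^9).
\]
The first term has integral zero over the circle. Integrate, divide by $\tau^8$, and let $\tau\to0$. Since $\nabla h$ is continuous, we obtain $V(x)\cdot\nabla_xh(x,0,0)=g(x)$. By Lemma \ref{L:vector}(ii), $\cM$ never halts.
\end{proof}

\end{document}
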